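\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mc}{\mathcal}
\renewcommand{\phi}{\varphi}

\title{\Large The structure of minimal systems\\ with equidistributed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimal systems for which ergodic averages converge at every point of a
Cartesian power. No uniformity is assumed, and nothing is assumed about the limits.
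For actions of amenable groups, we show that a system with discrete spectrum is mean
equicontinuous as soon as every pair of points is generic. For $\Z$-actions, we prove
that genericity of all $(k+1)$-tuples forces the Host--Kra factor of order $k$ to be a
topological factor. This characterizes the topo-isomorphic extensions of
pronilsystems. If all orbit closures in the square are uniquely ergodic, then the
system is measurably distal; for compactly generated groups, it is either mean
equicontinuous, or the Weyl distances in every fibre over the maximal equicontinuous
factor fill an interval. Finally, a weakly mixing two-fold simple system in which every
pair is generic is simple of all orders.
\end{abstract}

\section{Introduction}

The ergodic theorem describes almost every orbit of a dynamical system. Systems in
which every orbit has a limit distribution are special, and those which keep this
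property when several points are moved at once are much more so. Rotations of compact
groups are the classical examples. Further examples are nilsystems \cite{Lei05},
unipotent translations \cite{Rat91} and, as far as pairs are concerned, Chac\'on's
transformation \cite{JK85}. In each case, equidistribution is deduced from a rigid
structure which is known beforehand. This article is concerned with the opposite
direction: how much structure does equidistribution enforce?

For a single point, there is nothing to say. By the Jewett--Krieger Theorem, every
ergodic transformation has a minimal uniquely ergodic model. An aperiodic one even has
such a model which is topologically mixing \cite{Leh87}, so that none of its
non-constant eigenfunctions is continuous.

For pairs, the situation changes. Fuhrmann, Gr\"oger and Lenz \cite{FGL22} proved that
an action of an amenable group is mean equicontinuous if and only if every orbit
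closure in its square carries a unique invariant measure and this measure depends
continuously on the pair. Extending work of Downarowicz and Glasner \cite{DG16}, they
also identified these actions with the topo-isomorphic extensions of equicontinuous
ones. The continuity requirement is essential to their argument. It is also what
excludes all of the above examples other than rotations.

We remove this requirement. Our first two results recognize rotations and nilsystems
among all their minimal models, up to topo-isomorphy, by equidistribution alone
(Theorems~\ref{thm:pairs} and~\ref{thm:nil}). The third describes what remains of the
criterion of \cite{FGL22} without continuity, and shows that continuity is often
automatic (Theorem~\ref{thm:pue}). The fourth derives the rigidity of joinings of all
orders from the equidistribution of pairs (Theorem~\ref{thm:simple}).

These results are related to several earlier lines of research. Continuity of
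eigenfunctions has been linked to the convergence of Wiener--Wintner averages by
Robinson \cite{Rob94} and, in the context of diffraction, by Lenz \cite{Len09}. For
abelian groups, Theorem~\ref{thm:pairs} is close to this circle of ideas. The closest
predecessor of Theorem~\ref{thm:nil} is due to Gutman and Lian \cite{GL23}. They
characterize the systems whose Host--Kra factors are topological by unique ergodicity
of their cube spaces, and by the convergence of averages weighted with nilsequences;
see also \cite{Akh26}. Our hypothesis involves neither weights nor the action of a
larger group. Baire's theorem has been applied to systems all of whose points are
generic at least since Oxtoby \cite{Oxt52}; see \cite{DW20,Gen26} for recent work on
such systems.

We do not arrive at a classification. Outside the class of pronilsystems we obtain
necessary conditions only, and Theorem~\ref{thm:simple} covers only a special case of
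the question whether two-fold simplicity implies simplicity. The problems which we
could not solve are stated in Subsection~\ref{sec:open}.

\subsection{Basic notation and definitions}

Throughout, $G$ is a locally compact second countable amenable group with a fixed left
F\o lner sequence $(F_n)$. A \emph{system} $(X,G)$ is a continuous action of $G$ on a
compact metric space $(X,d)$. The group acts diagonally on the powers $X^m$. For $G=\Z$
we write $(X,T)$ and always take $F_n=\{0,\dots,n-1\}$. For $f\in\mc C(X)$, we put
\[
 A_nf(x)=\frac1{|F_n|}\int_{F_n}f(gx)\,dg .
\]
A point $x$ is \emph{generic} if $A_nf(x)$ converges for every $f\in\mc C(X)$. The
limits then define an invariant probability measure $\mu_x$, which need not be ergodic.
We call the system \emph{pointwise generic} if all of its points are generic. Following
\cite{FGL22}, we call it \emph{pointwise uniquely ergodic} if every orbit closure
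carries exactly one invariant probability measure. In that case $A_nf$ converges
uniformly on each orbit closure, for every F\o lner sequence, so the system is
pointwise generic.

The \emph{Weyl pseudometric} $D(x,y)$ is the supremum of $\limsup_nA_nd(x,y)$ over all
F\o lner sequences. The system is \emph{mean equicontinuous} if $D$ is continuous. If
$X\times X$ is pointwise uniquely ergodic, then $D(x,y)=\mu_{(x,y)}(d)$. We denote by
$\pi\colon X\to\T$ the factor map onto the maximal equicontinuous factor and set
$R_\pi=\{(x,y):\pi(x)=\pi(y)\}$. An extension is \emph{topo-isomorphic} if the factor
map is an isomorphism of measure spaces for every invariant measure.

A \emph{$k$-step nilsystem} is a translation on $L/\Lambda$, where $L$ is a nilpotent
Lie group of class at most $k$ and $\Lambda$ is a cocompact lattice. We equip it with
its Haar measure. An inverse limit of minimal $k$-step nilsystems is a \emph{$k$-step
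pronilsystem}. The \emph{Host--Kra factor} $\mc Z_k$ of an ergodic transformation is
the factor generated by all measurable factor maps onto $k$-step nilsystems. The
transformation is \emph{of order $k$} if it coincides with $\mc Z_k$.

A \emph{self-joining} of an invariant measure $\mu$ is an invariant measure on some
$X^m$ all of whose marginals are $\mu$. An ergodic transformation $(X,\mu,T)$ is
\emph{two-fold simple} if every ergodic self-joining on $X\times X$ is either
$\mu\times\mu$ or the graph measure $\Delta_S=(\mathrm{id},S)_*\mu$ of an automorphism
$S$ commuting with $T$. It is \emph{simple} if, in addition, every pairwise independent
ergodic self-joining is the product measure \cite{JR87}.

\subsection{Main results}

We will see that a minimal pointwise generic system is uniquely ergodic. Its invariant
measure is always denoted by $\mu$.

\begin{theorem}[Generic pairs and mean equicontinuity]\label{thm:pairs}
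Let $(X,G)$ be minimal. If $X\times X$ is pointwise generic, then every finite
dimensional invariant subspace of $L^2(X,\mu)$ consists of continuous functions.
Consequently, $(X,G)$ is mean equicontinuous if and only if $X\times X$ is pointwise
generic and $\mu$ has discrete spectrum.
\end{theorem}

Each additional point gives access to one more step of nilpotency.

\begin{theorem}[Generic tuples and nilfactors]\label{thm:nil}
Let $(X,T)$ be minimal and let $X^{k+1}$ be pointwise generic. Then every measurable
factor map from $(X,\mu,T)$ onto a $k$-step nilsystem agrees almost everywhere with a
continuous map. In particular, $\mc Z_k$ is given by a topological factor map onto a
$k$-step pronilsystem.
\end{theorem}

Pairs do not suffice for $k=2$, even if the square is pointwise uniquely ergodic
(Example~\ref{ex:pairs}). Theorem~\ref{thm:nil} yields a converse of the
equidistribution theorem for nilsystems.

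\begin{corollary}\label{cor:nil}
For a minimal system $(X,T)$ and $k\geq1$, the following are equivalent:
\begin{itemize}
\item[(i)] $(X,T)$ is a topo-isomorphic extension of a $k$-step pronilsystem.
\item[(ii)] All powers $X^m$ are pointwise uniquely ergodic and $(X,\mu,T)$ is of
order $k$.
\item[(iii)] $X^{k+1}$ is pointwise generic and $(X,\mu,T)$ is of order $k$.
\end{itemize}
\end{corollary}

Next, we keep the first condition in the product criterion of \cite{FGL22} and make no
assumption on the measure.

\begin{theorem}[The product criterion without continuity]\label{thm:pue}
Let $(X,G)$ be minimal and let $X\times X$ be pointwise uniquely ergodic.
\begin{itemize}
\item[(a)] $(X,\mu,G)$ is measurably distal, that is, a transfinite tower of compact
extensions.
\item[(b)] Suppose that $G$ is compactly generated and that $(X,G)$ is not mean
equicontinuous. Then there is $r>0$ such that every fibre of $\pi$ contains, for every
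$s\in[0,r]$, two points $x,y$ with $D(x,y)=s$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:auto}
Let $G$ be compactly generated and let $(X,G)$ be minimal. Assume that
\begin{itemize}
\item some fibre of $\pi$ contains no uncountable set of pairwise non-proximal points,
or
\item $\pi$ is finite-to-one on a set of full measure for some invariant measure.
\end{itemize}
Then $(X,G)$ is mean equicontinuous if and only if $X\times X$ is pointwise uniquely
ergodic.
\end{corollary}

The first assumption holds for all systems of finite coincidence rank. Among these are
the Meyer substitution tilings, for which Barge and Kellendonk \cite{BK13} characterized
pure point spectrum by closedness of the proximal relation. Part (b) of the theorem
should also be compared with the role of connectedness in Lindenstrauss' work on
uniquely ergodic distal models \cite{Lin99}.

By part (a), the square of a non-trivial weakly mixing system is never pointwise
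uniquely ergodic. It may well be pointwise generic, and our last result deals with this
case.

\begin{theorem}[Generic pairs and joinings]\label{thm:simple}
Let $(X,T)$ be minimal and let $X\times X$ be pointwise generic. If $(X,\mu,T)$ is
weakly mixing and two-fold simple, then it is simple.
\end{theorem}

In particular, two-fold minimal self-joinings imply minimal self-joinings of all orders
for such systems. The idea of obtaining extra invariance from slowly diverging orbits
is due to Ratner \cite{Rat83}; Ryzhikov and Thouvenot \cite{RT06} applied her property
to pairwise independent joinings. What is new here is that slow divergence is not
assumed. It is deduced from the convergence of averages.

\section{Some preliminaries on pointwise generic systems}

We begin by recording what we use from \cite{FGL22}.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 1.4]{FGL22}}]\label{thm:FGL}
For a minimal system $(X,G)$, the following are equivalent:
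\begin{itemize}
\item[(i)] $(X,G)$ is mean equicontinuous.
\item[(ii)] The extension $\pi\colon X\to\T$ is topo-isomorphic.
\item[(iii)] $X\times X$ is pointwise uniquely ergodic and $p\mapsto\mu_p$ is
continuous on it.
\item[(iv)] $(X,G)$ is uniquely ergodic and $L^2(X,\mu)$ is an orthogonal sum of finite
dimensional invariant spaces of continuous functions.
\end{itemize}
\end{theorem}

Our substitute for continuity is the following standard consequence of Baire's theorem.
One may view it as a soft analogue of the uniform equidistribution theorem of Dani and
Margulis \cite{DM93}.

\begin{lemma}\label{lem:baire}
Let $(Z,G)$ be pointwise generic and let $C\subseteq Z$ be closed and non-empty.
\begin{itemize}
\item[(a)] For $f\in\mc C(Z)$ and $\eps>0$, there are a non-empty relatively open set
$U\subseteq C$ and $N\in\N$ such that $|A_nf(p)-\mu_q(f)|\leq\eps$ for all $p,q\in U$
and $n\geq N$.
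\item[(b)] The restriction of $p\mapsto\mu_p$ to $C$ has a dense $G_\delta$ set of
continuity points.
\item[(c)] If $\sigma$ is an invariant measure and $f$ is a bounded Borel function, then
$\mu_p(f)=\mathbb E_\sigma(f\mid\mc I)(p)$ for $\sigma$-almost every $p$. Here $\mc I$
is the $\sigma$-algebra of invariant sets.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The closed sets $\{p\in C:|A_nf(p)-A_Nf(p)|\leq\eps/3\text{ for all }n\geq N\}$
cover $C$. One of them contains a non-empty relatively open set $U$. We shrink $U$ so
that $A_Nf$ oscillates by at most $\eps/3$ on it.

(b) Apply (a) to the closures of the relatively open subsets of $C$. It follows that
$p\mapsto\mu_p(f)$ has oscillation at most $\eps$ on an open dense subset of $C$. Now
let $\eps$ tend to zero and let $f$ run through a countable dense set.

(c) For continuous $f$, this is the Mean Ergodic Theorem. The general case follows by a
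monotone class argument.
\end{proof}

If $X^m$ is pointwise generic, then so are all lower powers. If $X$ is also minimal,
then it is uniquely ergodic. Indeed, every ergodic measure $\nu$ has full support, so
$\mu_x=\nu$ on a dense set by (c). Hence $\nu=\mu_{x_0}$ for any continuity point $x_0$
given by (b). In particular, all measures $\mu_p$ with $p\in X^m$ are self-joinings of
$\mu$. This allows us to test them against discontinuous functions.

\begin{lemma}\label{lem:lusin}
Let $\mu$ be a probability measure on $X$, let $\phi\colon X\to M$ be a Borel map into
a compact metric space and let $\theta\in\mc C(M^m)$. Then
$\lambda\mapsto\lambda(\theta\circ\phi^{\times m})$ is weak-* continuous on the set of
probability measures on $X^m$ all of whose marginals are $\mu$.
\end{lemma}
\begin{proof}
By Lusin's Theorem, $\phi$ is continuous on a compact set $C$ with $\mu(C)>1-\eps$.
Extend the restriction of $\theta\circ\phi^{\times m}$ to $C^m$ to a continuous
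function on $X^m$ bounded by $\|\theta\|_\infty$. For all $\lambda$ in question, the
two integrals differ by at most $2m\eps\|\theta\|_\infty$.
\end{proof}

The last lemma of this section turns local information into continuity. We call a
factor map $q\colon M\to M'$ \emph{isometric} if there is a continuous invariant
function $\rho\geq0$ on $\{(u,v):q(u)=q(v)\}$ which vanishes exactly on the diagonal.

\begin{lemma}\label{lem:cont}
Let $(X,G)$ be minimal with an invariant measure $\mu$, and let $q\colon M\to M'$ be
isometric. Let $\phi\colon X\to M$ be a Borel map such that
$\phi\circ g=g\circ\phi$ almost everywhere for each $g\in G$. Assume that
\begin{itemize}
\item $q\circ\phi$ agrees almost everywhere with a continuous map, and
\item for every $\eps>0$ there is a non-empty open set $U\subseteq X$ almost all of
which is mapped by $\phi$ into a set of diameter at most $\eps$.
\end{itemize}
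Then $\phi$ agrees almost everywhere with a continuous map.
\end{lemma}
\begin{proof}
Let $\Gamma\subseteq X\times M$ be the support of $(\mathrm{id},\phi)_*\mu$. It is
closed and invariant, and its sections $\Gamma_x$ are non-empty. By the first
assumption, each $\Gamma_x$ lies in a single fibre of $q$. The function
$w(x)=\max\{\rho(u,v):u,v\in\Gamma_x\}$ is thus well defined, upper semi-continuous and
invariant. For $U$ as in the second assumption and $x\in U$, the set $\Gamma_x$ has
diameter at most $\eps$. Hence, for every $\delta>0$, the open invariant set
$\{w<\delta\}$ is non-empty, and by minimality it equals $X$. So $w=0$, and the closed
set $\Gamma$ is the graph of a continuous map.
\end{proof}

\section{Continuity of algebraic factors}

In this section we prove Theorems~\ref{thm:pairs} and~\ref{thm:nil}. Both proofs use a
self-joining whose invariant functions, together with all coordinates but one,
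determine the value of the factor map at the remaining coordinate. By
Lemma~\ref{lem:baire}, such invariant functions have versions with points of
continuity.

\subsection{Generic pairs and discrete spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $f_1,\dots,f_l$ be an orthonormal basis of a finite dimensional invariant subspace
and put $\phi=(f_1,\dots,f_l)$. Then $\phi$ is equivariant with respect to a continuous
unitary representation of $G$ on $\mathbb C^l$. By ergodicity, we may assume that
$\phi$ takes its values in a sphere $M\subseteq\mathbb C^l$.

The function $f(x,y)=\langle\phi(x),\phi(y)\rangle$ is invariant in
$L^2(\mu\times\mu)$. By Lemma~\ref{lem:baire}~(c) and Fubini's Theorem, almost every
$y$ satisfies
\[
 \langle\phi(x),\phi(y)\rangle=\mu_{(x,y)}(f)\qquad\text{for almost every }x.
\]
As the $f_i$ are linearly independent, we find such points $y_1,\dots,y_l$ for which
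$\phi(y_1),\dots,\phi(y_l)$ is a basis of $\mathbb C^l$. By Lemma~\ref{lem:baire}~(b),
applied to the sets $X\times\{y_i\}$, and by Lemma~\ref{lem:lusin}, the $l$ functions
$x\mapsto\mu_{(x,y_i)}(f)$ have a common point of continuity. Thus $\phi$ agrees almost
everywhere with a map which has a point of continuity. Lemma~\ref{lem:cont}, with $M'$
a single point, gives the first assertion. The second follows from
Theorem~\ref{thm:FGL}.
\end{proof}

\subsection{Basics on nilsystems}

We use the following known facts.

\begin{itemize}
\item[(N1)] Orbit closures in a $k$-step nilsystem are minimal and uniquely ergodic
$k$-step nilsystems \cite{Lei05}. In particular, ergodic nilsystems are minimal.

\item[(N2)] Let $(X,\mu,T)$ be ergodic and let $f_1,\dots,f_k\in L^\infty(\mu)$. The
limit
\[
 c(f_1,\dots,f_k)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\prod_{i=1}^kf_i\circ T^{in}
\]
exists in $L^2(\mu)$ and does not change if each $f_i$ is replaced by
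$\mathbb E(f_i\mid\mc Z_{k-1})$. The factor $\mc Z_{k-1}$ is generated by an increasing
sequence of $(k-1)$-step nilfactors \cite{HK05,Zie07}.

\item[(N3)] If the system in (N2) is a nilsystem $L/\Lambda$ and the $f_i$ are
continuous, then $c(f_1,\dots,f_k)$ has a continuous version. This follows from
Ziegler's formula \cite{Zie05}, see also \cite[Section~5]{BHK05}. It gives the value at
almost every point $h\Lambda$ as $\int\prod_if_i(hu_i)\,d\nu(u)$ for a fixed
probability measure $\nu$ on $(L/\Lambda)^k$.

\item[(N4)] For a minimal system $(M,T)$, let $Q^j$ be the closure of the set of all
points $(T^{\omega\cdot n}z)_{\omega\in\{0,1\}^j}$ with $z\in M$ and $n\in\Z^j$. If $M$
is a $k$-step nilsystem, then $Q^{k+1}$, viewed as a subset of $Q^k\times Q^k$, is an
equivalence relation. Further, two elements of $Q^{k+1}$ which differ in at most one
coordinate are equal \cite[Theorem~1.2 and Section~4]{HKM10}.
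\end{itemize}

The last term $L_k$ of the lower central series acts on a $k$-step nilmanifold
$L/\Lambda$ through a free action of the compact group $L_k/(L_k\cap\Lambda)$, and this
action commutes with $T$. Hence the projection onto the $(k-1)$-step nilsystem
$L/L_k\Lambda$ is isometric.

\begin{lemma}\label{lem:theta}
Let $(M,T)$ be a minimal $k$-step nilsystem and let $H\subseteq M^{k+1}$ be the closure
of $\{(z,T^nz,\dots,T^{kn}z):z\in M,\ n\in\Z\}$. There is a continuous invariant map
$\Theta$ from $H$ into the Hilbert cube with the following property. For every $\eps>0$
there is $\delta>0$ such that all $u,v\in H$ with
\[
 d(\Theta(u),\Theta(v))\leq\delta\qquad\text{and}\qquad
 d(u_i,v_i)\leq\delta\quad(1\leq i\leq k)
\]
satisfy $d(u_0,v_0)\leq\eps$.
\end{lemma}
\begin{proof}
Define $\iota\colon H\to Q^k$ by $\iota(u)_\omega=u_{\omega_1+\dots+\omega_k}$. By
(N4), the set $Q^{k+1}$ is a closed equivalence relation on $Q^k$. The quotient is
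compact and metrizable, so it embeds into the Hilbert cube. Let $\Theta(u)$ be the
class of $\iota(u)$. Since $(w,Tw)\in Q^{k+1}$ for all $w\in Q^k$, the map $\Theta$ is
invariant.

Suppose that $\Theta(u)=\Theta(v)$ and that $u_i=v_i$ for $i\geq1$. Then
$(\iota(u),\iota(u))$ and $(\iota(u),\iota(v))$ belong to $Q^{k+1}$. They differ in at
most one coordinate, because only $\omega=0$ has coordinate sum zero. Thus $u_0=v_0$ by
(N4). The statement follows by compactness.
\end{proof}

\subsection{Generic tuples imply continuity of nilfactors}

The inductive hypothesis enters the proof of Theorem~\ref{thm:nil} through the
following smoothing property.

\begin{lemma}\label{lem:smooth}
Let $(X,T)$ be minimal with an ergodic measure $\mu$. Suppose that every measurable
factor map onto a $(k-1)$-step nilsystem has a continuous version. Then
$c(f_1,\dots,f_k)$ has a continuous version for all $f_1,\dots,f_k\in L^\infty(\mu)$.
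\end{lemma}
\begin{proof}
We have $\sum_{n<N}|f_i|^k\circ T^{in}\leq\sum_{n<iN}|f_i|^k\circ T^n$. H\"older's
inequality and Birkhoff's Theorem therefore give
\begin{equation}\label{eq:holder}
 \|c(f_1,\dots,f_k)\|_{L^\infty}\leq(k!)^{1/k}\prod_{i=1}^k\|f_i\|_{L^k}.
\end{equation}
By (N2), we may assume that the $f_i$ are $\mc Z_{k-1}$-measurable. They can then be
approximated in $L^k$ by functions $g_i\circ\psi$, where $\psi$ is a continuous factor
map onto a $(k-1)$-step nilsystem and the $g_i$ are continuous. For these functions the
statement holds by (N3). Since $\mu$ has full support, $\mc C(X)$ is closed in
$L^\infty(\mu)$. We conclude by \eqref{eq:holder} and multilinearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We argue by induction on $k$, the case $k=0$ being trivial. Let $\phi\colon X\to M$ be
a Borel factor map onto a $k$-step nilsystem. The projection of $M$ onto its
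$(k-1)$-step quotient is isometric, and its composition with $\phi$ has a continuous
version by induction. It remains to verify the second assumption of
Lemma~\ref{lem:cont}. Fix $\eps>0$ and take $H$, $\Theta$ and $\delta$ from
Lemma~\ref{lem:theta}. Extend $\Theta$ continuously to $M^{k+1}$.

Let $\sigma$ be the weak-* limit of the self-joinings
$\frac1N\sum_{n<N}(\mathrm{id},T^n,\dots,T^{kn})_*\mu$. By (N2) and
Lemma~\ref{lem:lusin}, it exists and satisfies
\begin{equation}\label{eq:sigma}
 \int f_0\otimes\dots\otimes f_k\,d\sigma=\int f_0\cdot c(f_1,\dots,f_k)\,d\mu
\end{equation}
for all bounded Borel functions $f_i$. Write $\Phi=\phi^{\times(k+1)}$. Applying
Lemma~\ref{lem:lusin} to the distance from $H$, we see that $\Phi(p)\in H$ for
$\sigma$-almost every $p$. In particular, $\Theta\circ\Phi$ is invariant almost
everywhere. Lemma~\ref{lem:baire}~(c), applied to each coordinate of $\Theta$, yields
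\[
 \Theta(\Phi(p))=\mu_p(\Theta\circ\Phi)\qquad\text{for $\sigma$-almost every }p.
\]
By Lemma~\ref{lem:baire}~(b) and Lemma~\ref{lem:lusin}, the restriction of the right
hand side to $\supp\sigma$ has a point of continuity. We thus obtain an open box
$B=U_0\times\dots\times U_k$ with $\sigma(B)>0$ and a Borel set $B'\subseteq B$ with
$\sigma(B\setminus B')=0$ such that
\[
 \Phi(B')\subseteq H\qquad\text{and}\qquad\operatorname{diam}\Theta(\Phi(B'))\leq\delta .
\]

Split each of $U_1,\dots,U_k$ into finitely many Borel sets whose images under $\phi$
have diameter at most $\delta$. We can choose one piece $E_i\subseteq U_i$ for each
$i\geq1$ such that $\sigma(U_0\times E_1\times\dots\times E_k)>0$. By
Lemma~\ref{lem:smooth}, the function $c(\mathbf 1_{E_1},\dots,\mathbf 1_{E_k})$ has a
continuous version $\gamma$. By \eqref{eq:sigma}, the value $\gamma(x)$ is the
conditional probability of $E_1\times\dots\times E_k$, given that the zeroth coordinate
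is $x$. Hence
\[
 U=\{x\in U_0:\gamma(x)>0\}
\]
is open and non-empty, and for almost every $x\in U$ there are $x_i\in E_i$ with
$(x,x_1,\dots,x_k)\in B'$. For any two such points $x,x'$, Lemma~\ref{lem:theta}
applies to the images of the corresponding tuples under $\Phi$. It gives
$d(\phi(x),\phi(x'))\leq\eps$, as required.

For the last assertion, take countably many continuous factor maps
$\phi_i\colon X\to M_i$ onto $k$-step nilsystems which generate $\mc Z_k$. By (N1), the
image of $X$ in $\prod_iM_i$ is a $k$-step pronilsystem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
The implication (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) follows from
Theorem~\ref{thm:nil}.

(i)$\Rightarrow$(ii): Let $h\colon X\to M$ be the topo-isomorphy. By (N1), all powers
of $M$ are pointwise uniquely ergodic. Two invariant measures on $X$ have the same
image, and $h$ is injective on a set of full measure for their average. So they
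coincide. Thus $X$ is uniquely ergodic and of order $k$. Moreover, $h^{\times m}$ is
injective on a Borel set which has full measure for all invariant measures on $X^m$.
Two invariant measures on one orbit closure in $X^m$ have the same image in $M^m$, and
are therefore equal.
\end{proof}

\section{Pointwise uniquely ergodic products}

We now turn to Theorem~\ref{thm:pue}. Its first part follows by looking at the support
of a relatively independent joining. The second part rests on an intermediate value
property, which we discuss first.

\subsection{Intermediate values of ergodic averages}

In this subsection, $G$ is generated by a compact symmetric neighbourhood $K$ of the
identity. We need averages which are almost invariant on both sides. Choose a F\o lner
sequence for which the F\o lner condition holds uniformly on compact sets. Let $m_n$ be
the normalized Haar measures on its members, let $\check m_n$ be their images under
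inversion, and put
\[
 \beta_n=m_n*\check m_n,\qquad B_nf(p)=\int f(gp)\,d\beta_n(g).
\]
Both $\delta_g*\beta_n-\beta_n$ and $\beta_n*\delta_g-\beta_n$ tend to zero in total
variation, uniformly for $g$ in compact sets. Since $B_nf(p)$ is a mean of F\o lner
averages along the orbit of $p$, it converges uniformly to the integral of $f$ on every
uniquely ergodic set.

\begin{lemma}\label{lem:ivt}
Let $(Z,G)$ be pointwise uniquely ergodic and let $f\in\mc C(Z)$ be real-valued.
Suppose that $\mu_p(f)\neq s$ for all $p\in Z$. Then
\[
 \liminf_{n\to\infty}\ \min_{p\in Z}|B_nf(p)-s|>0 .
\]
\end{lemma}
\begin{proof}
Assume the contrary. After passing to a subsequence, there are $p_n\in Z$ with
$B_nf(p_n)\to s$, and we have for all $p\in Z$ and $g\in K$
\begin{align}
 |B_nf(gp)-B_nf(p)|&\leq2^{-n},\label{eq:step}\\
 \Big|\int B_nf(hp)\,d\beta_{n+1}(h)-B_{n+1}f(p)\Big|&\leq2^{-n}.\label{eq:scale}
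\end{align}
Choose $\ell_n$ with $\supp\beta_{n+1}\subseteq K^{\ell_n}$ and let $p\in Z$. By
\eqref{eq:scale}, there are $h',h''\in K^{\ell_n}$ with
\[
 B_nf(h'p)\leq B_{n+1}f(p)+2^{-n}\qquad\text{and}\qquad
 B_nf(h''p)\geq B_{n+1}f(p)-2^{-n}.
\]
Join $h'$ to $h''$ inside $K^{\ell_n}$, via the identity, by successive left
multiplications with elements of $K$. By \eqref{eq:step}, some $h$ on this path
satisfies $|B_nf(hp)-B_{n+1}f(p)|\leq2^{-n}$.

Starting from $q_{N,N}=p_N$ and descending one scale at a time, we obtain points
$q_{N,n}\in K^{\ell_n}q_{N,n+1}$ for $1\leq n<N$ with
$|B_nf(q_{N,n})-B_Nf(p_N)|\leq2^{1-n}$. Along a subsequence of $N$, we have
$q_{N,n}\to q_n$ for every $n$. By compactness, $q_n\in K^{\ell_n}q_{n+1}$, so all
$q_n$ lie on one orbit. Further, $|B_nf(q_n)-s|\leq2^{1-n}$. As $B_nf$ converges
uniformly to $\mu_{q_1}(f)$ on this orbit, we get $\mu_{q_1}(f)=s$, a contradiction.
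\end{proof}

\subsection{Distality and Weyl distances in fibres}

We use two classical results. An ergodic action $(X,\mu,G)$ has a maximal measurably
distal factor $Y$, and the relatively independent joining $\mu\times_Y\mu$ is ergodic
\cite{Zim76}. For a minimal system with an invariant measure, $R_\pi$ is the regionally
proximal relation \cite[Chapter~9]{Aus88}. That is, for every $p\in R_\pi$ there are
$p_i\to p$ in $X\times X$ and $g_i\in G$ such that $g_ip_i$ approaches the diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:pue}]
(a) Let $\kappa=\mu\times_Y\mu$. For every non-empty open $U\subseteq X$ we have
\[
 \kappa(U\times U)=\int\mathbb E(\mathbf 1_U\mid Y)^2\,d\mu\geq\mu(U)^2>0 .
\]
So $\supp\kappa$ contains the diagonal. Being the support of an ergodic measure, it is
an orbit closure and hence uniquely ergodic. Thus $\kappa$ is the diagonal measure,
which means that $Y=X$.

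\smallskip
(b) Suppose first that $D$ vanishes on $R_\pi$. Then $\sigma=\mu\times_\T\mu$ satisfies
$\sigma(d)=\sigma(D)=0$. So the conditional measures of $\mu$ over $\T$ are point
masses and $\pi$ is topo-isomorphic. By Theorem~\ref{thm:FGL}, this contradicts our
assumption. Hence $D$ takes a value $r>0$ on $R_\pi$.

Assume that some $s\in(0,r)$ is not a value of $D$ on $R_\pi$. By Lemma~\ref{lem:ivt},
there are $\eta>0$ and $n\in\N$ such that $|B_nd-s|\geq2\eta$ on $R_\pi$ and
\[
 |B_nd(gp)-B_nd(p)|\leq\eta\qquad(p\in X\times X,\ g\in K).
\]
Equip $\T$ with an invariant metric and let $R^\delta$ be the set of pairs whose images
under $\pi$ have distance at most $\delta$. It is an invariant neighbourhood of
$R_\pi$. For small $\delta$, we have $|B_nd-s|>\eta$ on $R^\delta$. Therefore the sign
of $B_nd-s$ is locally constant and $G$-invariant on $R^\delta$. It is negative near
the diagonal, where $B_nd$ vanishes. By regional proximality, it is negative on all of
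$R_\pi$. Integration against $\mu_p$ gives $D(p)<s$ for all $p\in R_\pi$, which
contradicts $s<r$.

So $D$ takes every value in $[0,r]$ on $R_\pi$. Finally, $D$ is constant on orbit
closures, and every orbit closure in $R_\pi$ projects onto the minimal system $\T$.
Hence each of these values is attained in every fibre.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:auto}]
One direction is contained in Theorem~\ref{thm:FGL}. For the other, let $X\times X$ be
pointwise uniquely ergodic. By Theorem~\ref{thm:pue}~(b), it suffices to show that $D$
takes only countably many values on some fibre.

The orbit closure of a proximal pair contains the diagonal, so $D$ vanishes on proximal
pairs. Under the first assumption, some fibre thus consists of countably many classes
of the equivalence relation $\{D=0\}$, and we are done.

Under the second assumption, ergodicity implies that almost all conditional measures of
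$\mu$ over $\T$ are uniform on the same finite number $l$ of atoms. Every invariant
measure on $R_\pi$ is then bounded above by $l\cdot(\mu\times_\T\mu)$. Since distinct
ergodic measures are mutually singular, $R_\pi$ carries at most $l$ of them. So $D$
takes at most $l$ values on $R_\pi$.
\end{proof}

\section{Generic pairs and joinings}

In this section, $(X,T)$ satisfies the assumptions of Theorem~\ref{thm:simple}. By
Lemma~\ref{lem:baire}, there is an open set of pairs whose forward averages look
independent from a fixed time on. Two orbits which stay close over a long interval
cannot have visited this set shortly before. They must have approached each other along
non-product joinings, and these provide extra invariance.

\begin{proposition}\label{prop:pid}
Let $(Y,T)$ be any system, and let $\lambda$ be an ergodic measure on
$X\times X\times Y$ whose three coordinates are pairwise independent. Then $\lambda$ is
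the product of its marginals.
\end{proposition}
\begin{proof}
We denote the coordinates by $x,y,z$. Let $\mc H$ be the set of all pairs $(S,S')$ of
automorphisms of $(X,\mu)$ which commute with $T$ and for which
$S\times S'\times\mathrm{id}$ preserves $\lambda$. Let $\mc K$ be the weak-* closure of
$\{\Delta_S,\Delta_{S'}:(S,S')\in\mc H\}$. We claim that
\begin{equation}\label{eq:claim}
 \mu\times\mu\in\mc K .
\end{equation}
Let us first see that this suffices. By symmetry, we may assume that there are
$(S_i,S_i')\in\mc H$ with $\Delta_{S_i}\to\mu\times\mu$. Let $f,g,h$ be bounded with
$\mu(f)=0$. Then $f\circ S_i\to0$ weakly in $L^2(\mu)$, and hence
$(f\circ S_i)\otimes(g\circ S_i')\to0$ weakly in $L^2(\mu\times\mu)$. It follows that
\[
 \int f\otimes g\otimes h\,d\lambda
 =\int f(S_ix)\,g(S_i'y)\,\mathbb E_\lambda(h(z)\mid x,y)\,d\mu(x)\,d\mu(y)
 \longrightarrow0 .
\]
So $x$ is independent of $(y,z)$, and $\lambda$ is the product measure.

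\smallskip
Assume now that \eqref{eq:claim} fails. The measure $\mu\times\mu$ is ergodic, and
hence an extreme point of the set of invariant measures. By Milman's Theorem, it does
not belong to the closed convex hull of $\mc K$. So there is a real-valued
$\psi\in\mc C(X\times X)$ with
\begin{equation}\label{eq:psi}
 (\mu\times\mu)(\psi)=1\qquad\text{and}\qquad\kappa(\psi)\leq0\quad(\kappa\in\mc K).
\end{equation}
The points $p$ with $\mu_p=\mu\times\mu$ are dense. Lemma~\ref{lem:baire}~(a) thus
provides a non-empty open set $U\subseteq X\times X$ and $N\in\N$ such that
\begin{equation}\label{eq:U}
 A_n\psi(p)\geq3/4\qquad(p\in U,\ n\geq N).
\end{equation}
Since $\Delta_{\mathrm{id}}\in\mc K$, the set $U$ does not meet the diagonal. Fix a
non-zero continuous function $\chi\geq0$ with compact support in $U$.

\smallskip
Next, we choose nearby points. By the theorems of Birkhoff and Egorov, there is a set
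$E$ with $\lambda(E)>0$ on which the forward and the backward empirical measures
converge uniformly to $\lambda$. The empirical measures of points of $E$ over the time
interval $[-m,n)$ then converge to $\lambda$ as $n\to\infty$, uniformly in $m\geq0$.

For each $n$, choose $E_n\subseteq E$ of positive measure such that any two of its
points satisfy
\begin{equation}\label{eq:close}
 d(T^ix,T^ix')\leq1/n\qquad\text{and}\qquad d(T^iy,T^iy')\leq1/n\qquad(0\leq i<n).
\end{equation}
The relative product $\lambda\times_Y\lambda$ gives positive measure to
$E_n\times E_n$. As $x$ is independent of $z$, the $(x,x')$-marginal of the relative
product is $\mu\times\mu$. Hence we find points $(x,y,z)$ and $(x',y',z)$ in $E_n$ for
which the backward averages of $\psi$ at $(x,x')$ converge to $1$. Put
\[
 u(m)=\max\big\{A_{m+n}\psi(T^{-m}x,T^{-m}x'),\ A_{m+n}\psi(T^{-m}y,T^{-m}y')\big\}.
\]
Then $\liminf_{m\to\infty}u(m)\geq1$, so there is a least $m_n\geq0$ with
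$u(m_n)\geq1/2$.

Let $n$ be large. For $-m_n<i\leq0$, neither $(T^ix,T^ix')$ nor $(T^iy,T^iy')$ belongs
to $U$, by \eqref{eq:U} and the minimality of $m_n$. For $0\leq i<n$, neither of them
belongs to $\supp\chi$, by \eqref{eq:close}.

\smallskip
Let $\xi$ be a weak-* limit point of the empirical measures of $(x,y,x',y',z)$ over
$[-m_n,n)$. It is invariant, and its marginals on $(x,y,z)$ and on $(x',y',z)$ both
equal $\lambda$. Its marginals $\xi_1$ on $(x,x')$ and $\xi_2$ on $(y,y')$ satisfy
\begin{equation}\label{eq:xi}
 \xi_1(\chi)=\xi_2(\chi)=0\qquad\text{and}\qquad
 \max\{\xi_1(\psi),\xi_2(\psi)\}\geq1/2 .
\end{equation}
Since $\lambda$ is ergodic, almost every ergodic component of $\xi$ again has marginal
$\lambda$ on $(x,y,z)$ and on $(x',y',z)$. Its marginals on $(x,x')$ and on $(y,y')$
are ergodic self-joinings of $\mu$ which annihilate $\chi$, so they differ from
$\mu\times\mu$. By two-fold simplicity, they are graph measures $\Delta_S$ and
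$\Delta_{S'}$. Thus $(x',y',z)=(Sx,S'y,z)$ almost surely for this component, which
shows $(S,S')\in\mc H$. Integrating \eqref{eq:psi} over the components, we get
$\xi_1(\psi)\leq0$ and $\xi_2(\psi)\leq0$. This contradicts \eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $\lambda$ be a pairwise independent ergodic self-joining on $X^m$ with $m\geq3$. By
induction on $m$, any $m-1$ of its coordinates are independent. Now apply
Proposition~\ref{prop:pid} with $Y=X^{m-2}$.
\end{proof}

\section{Examples and conclusions}

\subsection{Pairs do not detect the second nilfactor}

Let $\Sc=\mathbb R/\Z$ and let $\alpha$ be irrational. By (N1), the skew shift
$(x,y)\mapsto(x+\alpha,y+x)$ on $\Sc\times\Sc$ has pointwise uniquely ergodic powers.
It does not have discrete spectrum, so the situation of Theorem~\ref{thm:pue}~(b)
occurs. A perturbation of this system shows that Theorem~\ref{thm:nil} needs triples
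when $k=2$. We use Furstenberg's theorem that a continuous compact group extension of a
uniquely ergodic system is uniquely ergodic if the product measure is ergodic
\cite{Fur61}.

\begin{example}\label{ex:pairs}
Write $\|\cdot\|$ for the distance to the nearest integer. Choose positive integers
$r_1<r_2<\cdots$ with $\|r_l\alpha\|\leq2^{-l}/l!$ and put
\[
 q_l=l!\,r_l,\qquad h(x)=\sum_{l\geq1}\frac{\cos(2\pi q_lx)}{l}\in L^2(\Sc).
\]
The Fej\'er means of $h$ diverge at $0$, so $h$ has no continuous version. If
$\beta=(a+b\alpha)/c$ with integers $a,b$ and $c\geq1$, then
$\|q_l\beta\|\leq|b|2^{-l}$ for $l\geq c$. Hence $h_\beta=h(\cdot+\beta)-h$ has a
continuous version for all $\beta\in\Q+\Q\alpha$. On $X=\Sc\times\Sc$, we consider
\[
 T(x,y)=(x+\alpha,\ y+x+h_\alpha(x)).
\]
The map $\phi(x,y)=(x,y-h(x))$ is a measurable isomorphism onto the skew shift. So
Lebesgue measure is the only invariant measure of $T$, and $T$ is minimal.

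The map $\phi$ has no continuous version. Otherwise, $h(x)=mx+v(x)$ modulo $1$ almost
everywhere, with $m\in\Z$ and $v\colon\Sc\to\mathbb R$ continuous. Then
$h_\alpha-v(\cdot+\alpha)+v$ is a constant in $m\alpha+\Z$. Its integral vanishes, so
$h-v$ is invariant under the rotation and hence constant. This is impossible.

Nevertheless, $X\times X$ is pointwise uniquely ergodic. To see this, write a pair as
$((x,y),(x+\beta,y+w))$. The number $\beta$ is invariant, and for fixed $\beta$ the
dynamics is
\[
 (x,w,y)\mapsto\big(x+\alpha,\ w+\beta+h_\beta(x+\alpha)-h_\beta(x),\
 y+x+h_\alpha(x)\big).
\]
Replacing $w$ by $w-h_\beta(x)$ and $y$ by $y-h(x)$ turns this into the affine map
$(x,w,y)\mapsto(x+\alpha,w+\beta,y+x)$. For every minimal set $C$ of the rotation by
$(\alpha,\beta)$, the affine map is ergodic on $C\times\Sc$ with respect to Haar
measure. This follows from Fourier series, since $C$ projects onto the first circle.

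If $\beta\notin\Q+\Q\alpha$, then $C$ is the whole two-torus, and Furstenberg's theorem
gives unique ergodicity on the three-torus. If $\beta\in\Q+\Q\alpha$, then the change
of the coordinate $w$ is continuous. After this change, the three-torus is partitioned
into the closed invariant sets $C\times\Sc$, and Furstenberg's theorem applies to each
of them.

By Theorem~\ref{thm:nil}, the system $X^3$ contains a point which is not generic.
\end{example}

\subsection{No Jewett--Krieger Theorem for pairs}

Genericity of all pairs restricts not only the model but also the underlying
measure-preserving transformation.

\begin{proposition}
Let $(X,T)$ be a system, not necessarily minimal, whose square is pointwise generic.
Let $\mu$ be a weakly mixing invariant measure which is not a point mass. Then no
measure $a\,\mu\times\mu+(1-a)\Delta_{\mathrm{id}}$ with $0<a<1$ is a limit of ergodic
self-joinings of $\mu$.
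\end{proposition}
\begin{proof}
Put $\bar d=(\mu\times\mu)(d)>0$ and fix $0<\eps<(1-a)\bar d$. By
Lemma~\ref{lem:baire}, there is a non-empty relatively open set
$U\subseteq\supp(\mu\times\mu)$ on which $\mu_p(d)\geq\bar d-\eps$. Ergodic
self-joinings $\lambda_i$ converging to the given measure eventually satisfy
$\lambda_i(U)>0$, and hence $\lambda_i(d)\geq\bar d-\eps$. In the limit we get
$a\bar d\geq\bar d-\eps$, a contradiction.
\end{proof}

A generic measure-preserving transformation is weakly mixing, and the above mixtures
are limits of its graph joinings $\Delta_{T^n}$ \cite{Ste87}. It therefore has no
topological model in which every pair is generic.

\subsection{Open problems}\label{sec:open}

Theorem~\ref{thm:pue}~(a) has no converse. By Theorem~\ref{thm:pairs} and
Corollary~\ref{cor:auto}, a non-trivial finite extension of the Kronecker factor, such
as the Thue--Morse system, has no minimal model with a pointwise uniquely ergodic
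square. We do not know which measurably distal systems have such a model. Nor do we
know whether $k+1$ is the least possible power in Theorem~\ref{thm:nil} for $k\geq3$.
Finally, we were not able to remove the assumption of two-fold simplicity from
Proposition~\ref{prop:pid}.

\end{document}
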